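\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[A short proof for attenuated spaces]
{A short proof of the character table formulas for association schemes
based on attenuated spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
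\DeclareMathOperator{\tr}{Tr}

\begin{document}
\begin{abstract}
In a finite vector space, the subspaces of one dimension which meet a
fixed subspace trivially form a symmetric association scheme, said to be
based on an attenuated space. Kurihara expressed both of its
eigenmatrices through those of Grassmann schemes and bilinear forms
schemes. We give a short proof of his theorem. It rests on a single
product formula: after a Krawtchouk transform, the adjacency matrices
split into mutually annihilating families, each of which multiplies like
the adjacency matrices of a Grassmann scheme. The two eigenmatrices are
read off from this formula, with no $q$-binomial summation and no
decomposition of a permutation representation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Throughout, $q$ is a prime power and $n,l,m$ are integers with $n\ge 1$,
$l\ge 0$ and $0\le m\le n$. Choose a subspace $\fe$ of dimension $l$ in
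$\F_q^{n+l}$. The subspaces $\fp$ with $\fp\cap\fe=0$ make up an
\emph{attenuated space}, and we write $\X$ for the set of those of
dimension $m$. We abbreviate $\min\{a,b\}$ to $a\wedge b$. The
\emph{Gaussian coefficient} $\qbinom{a}{b}$ is the number of
$b$-dimensional subspaces of $\F_q^a$ when $0\le b\le a$, and is $0$ for
all other integers $a,b$.

Wang, Guo and Li~\cite{WGL} showed that $\X$ is a symmetric association
scheme with respect to the relations $R_{(i,j)}$, where
$(\fp,\fq)\in R_{(i,j)}$ means that
\[
\dim\bigl((\fp+\fe)/\fe\cap(\fq+\fe)/\fe\bigr)=m-i
\quad\text{and}\quad
\dim(\fp\cap\fq)=m-i-j,
\]
and $(i,j)$ runs over
\[
\cK=\{(i,j)\mid 0\le i\le m\wedge(n-m),\ 0\le j\le (m-i)\wedge l\}.
\]
The case $l=0$ is the Grassmann scheme $J_q(n,m)$, and the case $m=n$ is
the bilinear forms scheme $H_q(n,l)$.

Kurihara~\cite[Theorem~2.3]{Kurihara} found the two eigenmatrices of this
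scheme by adapting the treatment of the non-binary Johnson scheme by
Tarnanen, Aaltonen and Goethals~\cite{TAG}. He passes from the adjacency
matrices to a basis $\{B_{(i,s)}\}$, and from there to a basis
$\{C_{(r,s)}\}$ whose multiplication table is triangular. The table is
obtained by counting configurations of subspaces and evaluating the
resulting multiple sum with a series of $q$-binomial identities.

There is also a group-theoretic route, which applies to more general
families of subspaces. Dunkl~\cite{Dunkl} computed the spherical
functions of the stabilizer of a subspace on its orbits in a
Grassmannian. These give the eigenmatrices once the valencies and
multiplicities are known (see~\cite[Section~2]{Zhu}).
Ceccherini-Silberstein, Scarabotti and Tolli~\cite{CST} recovered Dunkl's
results from a theory of Gelfand pairs of semidirect products, based on
the Mackey--Wigner little group method.

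Our purpose is to prove Kurihara's theorem, for all values of the
parameters, by a shorter argument than either route. We observe that the
matrices $B_{(i,s)}$ already multiply, for each $s$ and up to a scalar,
like the adjacency matrices of $J_q(n-s,m-s)$. Checking this requires us
to recognize one intersection number, but not to evaluate it. The
matrices $C_{(r,s)}$ and all the summations attached to them are then
unnecessary, and so are induced representations. The same formula
reproves that $\X$ is an association scheme. We quote only Delsarte's
results on Grassmann and bilinear forms schemes, in terms of which the
theorem is stated and which are also used in~\cite{Kurihara}.

Several ingredients come from earlier work. The description of $\X$ by
linear maps, the matrices $B_{(i,s)}$, and the use of additive characters
and their orthogonality are taken from~\cite{Kurihara}, which
follows~\cite{TAG}. The principle that characters of an abelian group
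break the problem into smaller Grassmann schemes underlies the little
group analysis in~\cite{CST}; Srinivasan~\cite{Srinivasan} uses
characters in a related way for the Grassmann scheme itself. What we add
is the product formula, Lemma~\ref{lem:prod}, with its direct proof, and
the deduction of both eigenmatrices from it.

Section~\ref{sec:main} recalls the facts we need, states
Lemma~\ref{lem:prod} and derives the theorem. Section~\ref{sec:proof}
contains the proof of the lemma.

\section{The character tables}
\label{sec:main}
We first fix the terminology, for which see~\cite{BI}. Let $X$ be a
finite set, and let $\{R_i\}$ be a partition of $X\times X$ into nonempty
symmetric relations, one of which is the diagonal. Write $A_i$ for the
$(0,1)$-matrix of $R_i$. The partition is a \emph{symmetric association
scheme} exactly when the complex span of the $A_i$ is closed under
multiplication, and this span is then called the \emph{Bose--Mesner
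algebra}. In the expansion $A_iA_{i'}=\sum_k p^k_{i,i'}A_k$, the
\emph{intersection number} $p^k_{i,i'}$ counts, for any $(x,y)\in R_k$,
the points $z$ with $(x,z)\in R_i$ and $(z,y)\in R_{i'}$.

The Bose--Mesner algebra has a basis $\{F_t\}$ satisfying
$F_tF_{t'}=\delta_{t,t'}F_t$. Such a basis is unique up to order, and its
members are the \emph{primitive idempotents}. The \emph{first
eigenmatrix} (or \emph{character table}) $P$ and the \emph{second
eigenmatrix} $Q$ are given by
\[
A_i=\sum_t P_i(t)F_t,\qquad |X|\,F_t=\sum_i Q_t(i)A_i.
\]

We now recall the two classical schemes. For subspaces $\fx,\fy$ of equal
dimension, put $\partial(\fx,\fy)=\dim\fx-\dim(\fx\cap\fy)$.

\begin{prop}[Delsarte~\cite{Delsarte76}; see also
{\cite[Section~9.3]{BCN}}]
\label{prop:G}
Let $0\le b\le a$. The $b$-dimensional subspaces of $\F_q^a$, with the
relations $\partial(\fx,\fy)=i$ for $0\le i\le b\wedge(a-b)$, form a
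symmetric association scheme $J_q(a,b)$. Its primitive idempotents can be
indexed by $0\le t\le b\wedge(a-b)$ so that the entries $P_i(t)$ and
$Q_t(i)$ of its eigenmatrices are, respectively,
\begin{align*}
E_i(a,b;q;t)&=\sum_{h=0}^{i}(-1)^{i-h}q^{ht+\binom{i-h}{2}}
\qbinom{b-h}{b-i}\qbinom{b-t}{h}\qbinom{a-b+h-t}{h},\\
Q_t(a,b;q;i)&=\frac{\qbinom{a}{t}-\qbinom{a}{t-1}}
{q^{i^2}\qbinom{a-b}{i}\qbinom{b}{i}}\,E_i(a,b;q;t).
\end{align*}
\end{prop}

The eigenvalues of the bilinear forms scheme $H_q(a,l)$ are the values of
the \emph{generalized Krawtchouk polynomials}
\[
K_s(a,l;q;j)=\sum_{h=0}^{s}(-1)^{s-h}q^{hl+\binom{s-h}{2}}
\qbinom{a-h}{a-s}\qbinom{a-j}{h}.
\]
By our convention on Gaussian coefficients, this is $0$ if $s>a$ or
$j>a$. Fix a nontrivial character $\chi$ of $(\F_q,+)$.

\begin{prop}[Delsarte~\cite{Delsarte78}]
\label{prop:B}
Let $U$ be an $a$-dimensional vector space over $\F_q$, and let
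$0\le s,j,j'\le a\wedge l$. If $\theta\in\Hom(U,\fe)$ has rank $j$, then
\begin{equation}
\label{eq:charsum}
\sum_{\substack{f\in\Hom(\fe,U)\\ \rank f=s}}\chi(\tr(\theta\circ f))
=K_s(a,l;q;j).
\end{equation}
Moreover,
\begin{equation}
\label{eq:orth}
\sum_{h=0}^{a\wedge l}K_j(a,l;q;h)K_h(a,l;q;j')=q^{al}\delta_{j,j'}.
\end{equation}
\end{prop}

Next we describe $\X$ by linear maps. Write $\F_q^{n+l}=V\oplus\fe$. A
member $\fp$ of $\X$ projects isomorphically onto an $m$-dimensional
subspace $\fx$ of $V$, so it is the graph of a unique
$\xi\in\Hom(\fx,\fe)$. We identify $\fp$ with the pair $(\fx,\xi)$. All
such pairs occur, and hence $|\X|=q^{ml}\qbinom{n}{m}$.

The isomorphism $\F_q^{n+l}/\fe\cong V$ takes $(\fp+\fe)/\fe$ to $\fx$.
If $\fq=(\fy,\eta)$, then $\fp\cap\fq$ is the graph of the restriction of
$\xi$ to the kernel of $\xi|_{\fx\cap\fy}-\eta|_{\fx\cap\fy}$. Therefore
\[
(\fp,\fq)\in R_{(i,j)}\iff
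\partial(\fx,\fy)=i\ \text{ and }\
\rank(\xi|_{\fx\cap\fy}-\eta|_{\fx\cap\fy})=j.
\]
So the relations $R_{(i,j)}$, $(i,j)\in\cK$, are symmetric and partition
$\X\times\X$, and $R_{(0,0)}$ is the diagonal. None is empty, since every
linear map on $\fx\cap\fy$ extends to $\fx$. Let $A_{(i,j)}$ be the
matrix of $R_{(i,j)}$, and let $\fA$ be the span of these matrices.

For $(i,s)\in\cK$, define
\begin{equation}
\label{eq:B}
B_{(i,s)}=\sum_{j=0}^{(m-i)\wedge l}K_s(m-i,l;q;j)A_{(i,j)}.
\end{equation}
By \eqref{eq:orth} we have
\begin{equation}
\label{eq:A}
A_{(i,j)}=q^{-(m-i)l}\sum_{s=0}^{(m-i)\wedge l}K_j(m-i,l;q;s)B_{(i,s)},
\end{equation}
so the $B_{(i,s)}$ form a basis of $\fA$.

For $0\le s\le m\wedge l$, the scheme $J_q(n-s,m-s)$ has
$d_s=(m-s)\wedge(n-m)$ classes. Denote its adjacency matrices by $G^s_i$,
its primitive idempotents by $F^s_t$, and its intersection numbers by
$p^k_{i,i'}(s)$. Note that
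\[
\cK=\{(i,s)\mid 0\le s\le m\wedge l,\ 0\le i\le d_s\}.
\]
Thus, for fixed $s$, the $B_{(i,s)}$ and the $G^s_i$ have the same range
of indices. The key lemma says that they also have the same
multiplication table, up to a scalar.

\begin{lem}
\label{lem:prod}
For $(i,s),(i',s')\in\cK$,
\[
B_{(i,s)}B_{(i',s')}=
\begin{cases}
\displaystyle q^{ml}\sum_{k=0}^{d_s}p^k_{i,i'}(s)B_{(k,s)}
&\text{if $s=s'$,}\\[1ex]
0&\text{if $s\ne s'$.}
\end{cases}
\]
\end{lem}

We postpone the proof to Section~\ref{sec:proof} and turn to the theorem.
Put
\[
\cL=\{(r,s)\mid 0\le s\le m\wedge l,\ 0\le r-s\le d_s\}.
\]

\begin{thm}[Kurihara]
\label{thm:main}
The pair $(\X,\{R_{(i,j)}\}_{(i,j)\in\cK})$ is a symmetric association
scheme. Its primitive idempotents can be indexed by $\cL$ so that, for
all $(i,j)\in\cK$ and $(r,s)\in\cL$,
\begin{align}
\label{eq:P}
P_{(i,j)}(r,s)&=q^{il}K_j(m-i,l;q;s)\,E_i(n-s,m-s;q;r-s),\\
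\label{eq:Q}
Q_{(r,s)}(i,j)&=\frac{\qbinom{n}{m}}{\qbinom{n-s}{m-s}}
K_s(m-i,l;q;j)\,Q_{r-s}(n-s,m-s;q;i).
\end{align}
When $i+s>m$, the Krawtchouk factors vanish and both right-hand sides are
understood to be $0$.
\end{thm}

\begin{proof}
For $0\le s\le m\wedge l$, define a linear map $\varphi_s$ from the
Bose--Mesner algebra of $J_q(n-s,m-s)$ to $\fA$ by
\[
\varphi_s(G^s_i)=q^{-ml}B_{(i,s)}\qquad(0\le i\le d_s).
\]
Since the $B_{(i,s)}$ form a basis, each $\varphi_s$ is injective and
$\fA$ is the direct sum of the images. By Lemma~\ref{lem:prod}, each
$\varphi_s$ preserves products, and the images for different $s$
annihilate one another. Hence the matrices
\[
F_{(r,s)}=\varphi_s(F^s_{r-s}),\qquad (r,s)\in\cL,
\]
are a basis of $\fA$ consisting of mutually orthogonal idempotents. It
follows that $\fA$ is closed under multiplication. So $\X$ is a symmetric
association scheme, and the $F_{(r,s)}$ are its primitive idempotents.

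By \eqref{eq:A} and Proposition~\ref{prop:G},
\begin{align*}
A_{(i,j)}
&=q^{il}\sum_{s=0}^{(m-i)\wedge l}K_j(m-i,l;q;s)\,\varphi_s(G^s_i)\\
&=q^{il}\sum_{s=0}^{(m-i)\wedge l}K_j(m-i,l;q;s)
\sum_{r=s}^{s+d_s}E_i(n-s,m-s;q;r-s)\,F_{(r,s)}.
\end{align*}
This is \eqref{eq:P}. By Proposition~\ref{prop:G} and
$|\X|=q^{ml}\qbinom{n}{m}$,
\[
|\X|\,F_{(r,s)}=\frac{\qbinom{n}{m}}{\qbinom{n-s}{m-s}}
\sum_{i=0}^{d_s}Q_{r-s}(n-s,m-s;q;i)\,B_{(i,s)},
\]
and inserting \eqref{eq:B} gives \eqref{eq:Q}. In both expansions, the
terms which do not appear are exactly those with $i+s>m$.
\end{proof}

\section{Proof of Lemma \ref{lem:prod}}
\label{sec:proof}
In this section $f$ and $g$ range over $\Hom(\fe,V)$. For
$\fp=(\fx,\xi)\in\X$, set
\[
\pair{f}{\fp}=
\begin{cases}
\chi(\tr(\xi\circ f))&\text{if $\im f\subset\fx$,}\\
0&\text{otherwise.}
\end{cases}
\]
We need two sums of these values.

First, let $\fp=(\fx,\xi)$ and $\fq=(\fy,\eta)$ satisfy
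$(\fp,\fq)\in R_{(k,j)}$, and put
$\theta=\xi|_{\fx\cap\fy}-\eta|_{\fx\cap\fy}$. The product
$\pair{f}{\fp}\overline{\pair{f}{\fq}}$ equals $\chi(\tr(\theta\circ f))$
if $\im f\subset\fx\cap\fy$, and is $0$ otherwise. For $(k,s)\in\cK$,
formula \eqref{eq:charsum} with $U=\fx\cap\fy$ therefore gives
\begin{equation}
\label{eq:entry}
\sum_{\rank f=s}\pair{f}{\fp}\overline{\pair{f}{\fq}}
=K_s(m-k,l;q;j)=B_{(k,s)}(\fp,\fq).
\end{equation}
By \eqref{eq:B}, the $(\fp,\fq)$-entry of $B_{(i,s)}$ is $0$ for
$i\ne k=\partial(\fx,\fy)$.

Second, for an $m$-dimensional subspace $\fz$ of $V$,
\begin{equation}
\label{eq:fibre}
\sum_{\zeta\in\Hom(\fz,\fe)}
\overline{\pair{f}{(\fz,\zeta)}}\,\pair{g}{(\fz,\zeta)}=
\begin{cases}
q^{ml}&\text{if $f=g$ and $\im f\subset\fz$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, every term is $0$ unless $\fz$ contains both images. If it does,
we are summing the character $\zeta\mapsto\chi(\tr(\zeta\circ(g-f)))$
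over the group $\Hom(\fz,\fe)$, which has order $q^{ml}$. The trace
pairing is nondegenerate, so this character is trivial exactly when
$f=g$.

\begin{proof}[Proof of Lemma \ref{lem:prod}]
Take $\fp=(\fx,\xi)$ and $\fq=(\fy,\eta)$ in $\X$, and let
$k=\partial(\fx,\fy)$. Let $Z$ be the set of $m$-dimensional subspaces
$\fz$ of $V$ with $\partial(\fx,\fz)=i$ and $\partial(\fz,\fy)=i'$. By
\eqref{eq:entry}, the $(\fp,\fq)$-entry of $B_{(i,s)}B_{(i',s')}$ is
\[
\sum_{\substack{\rank f=s\\ \rank g=s'}}
\pair{f}{\fp}\overline{\pair{g}{\fq}}
\sum_{\fz\in Z}\ \sum_{\zeta\in\Hom(\fz,\fe)}
\overline{\pair{f}{(\fz,\zeta)}}\,\pair{g}{(\fz,\zeta)}.
\]
By \eqref{eq:fibre}, only the terms with $f=g$ survive. So the entry is
$0$ if $s\ne s'$, while for $s=s'$ it equals
\begin{equation}
\label{eq:last}
q^{ml}\sum_{\rank f=s}\pair{f}{\fp}\overline{\pair{f}{\fq}}\,
\bigl|\{\fz\in Z\mid \im f\subset\fz\}\bigr|.
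\end{equation}
Here only maps $f$ with $\im f\subset\fx\cap\fy$ contribute.

Suppose that $k>d_s$. Since $k\le n-m$, this means that
$\dim(\fx\cap\fy)=m-k<s$. Then no $f$ contributes and \eqref{eq:last} is
$0$, as the lemma asserts.

Suppose that $k\le d_s$, and let $f$ be a map of rank $s$ with
$\im f\subset\fx\cap\fy$. The map $\fz\mapsto\fz/\im f$ is a bijection
from the $m$-dimensional subspaces of $V$ containing $\im f$ to the
$(m-s)$-dimensional subspaces of $V/\im f$, and it preserves $\partial$.
Hence the cardinality in \eqref{eq:last} is the intersection number
$p^k_{i,i'}(s)$ of $J_q(n-s,m-s)$, independently of $f$. By
\eqref{eq:entry}, the expression \eqref{eq:last} equals
\[
q^{ml}\,p^k_{i,i'}(s)\,B_{(k,s)}(\fp,\fq),
\]
which is the $(\fp,\fq)$-entry of the right-hand side in the lemma.
\end{proof}

\end{document}
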